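\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\III}{{\mathrm{III}}}

\begin{document}

\title[Overlapping shadows and type III actions]{Overlapping shadows and type III actions on boundaries of $\tilde A_n$ buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $\G$ act simply transitively, by type rotating automorphisms, on the vertices of an $\tilde A_n$ building of order $q$. Cutting and Robertson proved that the boundary action is amenable and ergodic, and that its type is $\III_{1/q}$ for odd $n$ and $\III_{1/q^2}$ for even $n$. We give a short proof. Ergodicity and the ratio set both come from one application of the fact that two shadows of the same vertex always overlap.
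\end{abstract}

\maketitle

\section*{Introduction}

Groups of nonpositive curvature provide natural examples of type III actions. Spatzier \cite{Spa} showed that the fundamental group of a closed negatively curved manifold acts on the sphere at infinity with type $\III_1$. When the manifold is replaced by a simplicial complex the Radon--Nikodym derivatives may take discrete values, and other types appear. Ramagge and Robertson obtained type $\III_{1/q}$ from homogeneous trees of degree $q+1$ \cite{RR1}, and type $\III_{1/q^2}$ from $\tilde A_2$ buildings of order $q\ge3$ \cite{RR}. Cutting and Robertson \cite{CR} then settled all dimensions and all orders. The aim of this note is to give a simpler proof of their theorem.

\begin{main}\label{main}
Let $\fX$ be a locally finite thick building of type $\tilde A_n$, $n\ge2$, and of order $q$. Suppose that a group $\G$ of type rotating automorphisms is simply transitive on the vertices of $\fX$. Then its action on the boundary $\Om$ is amenable and ergodic, and has type $\III_\lambda$ with
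\begin{equation*}
\lambda=
\begin{cases}
1/q & \text{for odd $n$},\\
1/q^2 & \text{for even $n$}.
\end{cases}
\end{equation*}
\end{main}

The proof in \cite{CR} goes through an ergodic measure preserving subgroup of the full group of $\G$. Each generator of that subgroup is assembled from infinitely many elements of $\G$ by an exhaustion procedure, and the pieces are found by means of triangle presentations, normal forms, and a construction of flags one subspace at a time.

None of this is needed below. A set $E\subset\Om$ of positive measure nearly fills the shadow of some vertex $x$, and a second such set $F$ nearly fills the shadow of some vertex $y$. Take $g\in\G$ with $gx=y$. It carries the first shadow to a shadow of $y$ cast from a different point. Two shadows of $y$ overlap by a definite amount, because two chambers in the link of $y$ have a common opposite. Hence $gE$ meets $F$. On the overlap, the derivative of $g$ is determined by the coordinates of $x$ and $y$, and the difference of these coordinates can be prescribed. This gives ergodicity and the whole ratio set at once.

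The argument uses only transitivity on vertices. It therefore also proves the following statement, whose last assertion is the second theorem of \cite{CR}.

\begin{main}\label{main*}
Let $n\ge1$, and let $\G$ be any countable, vertex transitive group of type rotating automorphisms of a locally finite thick $\tilde A_n$ building of order $q$. Then the action of $\G$ on $\Om$ is ergodic of type $\III_\lambda$, with $\lambda$ as above. In particular this holds, with $q=p$, for $\PGL(n+1,\QQ)$ acting on the flag variety of $\PGL(n+1,\QQ_p)$.
\end{main}

Both theorems are proved in Section \ref{classification}. We do not revisit the freeness of the action, which is a separate result of \cite{CR} and is not part of Theorem \ref{main}.

Parts of Theorem \ref{main} can also be approached through later general theories. Derimay \cite{Der}, building on the description of Martin boundaries by R\'emy and Trojan \cite{RT}, identifies $\Om$ with a Poisson boundary of any lattice of the building, which implies ergodicity and amenability. L\'ecureux \cite{Lec} proves boundary amenability for general buildings. Laca, Larsen, Neshveyev, Sims and Webster \cite{LLNSW} compute the types of the factors of strongly connected higher rank graphs. To apply their theorem here one would first have to code the action by such a graph, in the manner of \cite{RS2}, prove strong connectivity, and determine the degrees of the cycles. We use none of these results.

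The individual ingredients of our proof are old. Combining shadows with a density argument goes back to Sullivan \cite{Sul}; for ratio sets of boundary actions compare \cite{INO}. Lemma \ref{shadow} is a form of the fact that sectors with opposite germs lie in one apartment \cite[Proposition 1.12]{Par}. The existence of common opposites is classical \cite[3.30]{Tits}. The derivative formula in Lemma \ref{RN} is known \cite{Car}, \cite[Theorem 3.17]{P2}. Amenability is obtained by the usual averaging over sectors, as in the case $n=2$ \cite{RS1,RR}. Proofs of all of these are included. What we contribute is their combination in Proposition \ref{key}, which replaces the construction in the full group.

Throughout, $\fX$ is an $\tilde A_n$ building with its complete system of apartments, in which every codimension one simplex lies on $q+1$ chambers, $2\le q<\infty$. Its vertex set is $\fX^0$, and $\tau:\fX^0\to\ZZ/(n+1)\ZZ$ is the type map. An automorphism is \emph{type rotating} if it changes $\tau$ by an additive constant. For $k\in\ZZ^n$ put
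\[
\ell(k)=\sum_{i=1}^n i(n+1-i)k_i .
\]
We order $\ZZ^n$ coordinatewise, write $\bone=(1,\dots,1)$, and call $k$ \emph{regular} if $k\ge\bone$.

\section{Preliminaries}

This section collects the definitions and the standard facts that will be used. General references are \cite{AB} and \cite{Ronan}.

\subsection{The Boundary and its Measures}

The boundary $\Om$ consists of the classes of sectors, two sectors being equivalent when they share a subsector. Each $\om\in\Om$ has exactly one representative $[x,\om)$ based at a given vertex $x$ \cite[Lemma 9.7]{Ronan}. Let $C(x,\om)$ be its base chamber, with vertices $x,x_1,\dots,x_n$ numbered so that $\tau(x_i)=\tau(x)+i$. In the affine structure of an apartment containing $[x,\om)$, the vertices of this sector are
\[
s_k^x(\om)=x+\sum_{i=1}^n k_i(x_i-x),\qquad k\in\ZZ_+^n .
\]
If $u=s^x_a(\om)$, then $[u,\om)$ is the translate of $[x,\om)$ based at $u$, so
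\begin{equation}\label{shift}
s^u_j(\om)=s^x_{a+j}(\om),\qquad j\in\ZZ_+^n .
\end{equation}

The sets $S_k(x)=\{s_k^x(\om):\om\in\Om\}$ are finite and partition $\fX^0$. Their cardinalities $|S_k|$ do not depend on $x$, and there is a constant $c=c(n,q)$ such that
\begin{equation}\label{count}
|S_k|=c\,q^{\ell(k)}\qquad\text{for all regular $k$}.
\end{equation}
See \cite[Corollary 2.7]{Car} or \cite[Theorem 5.15]{P1}.

The \emph{shadow} of a vertex $z$ from $x$ is
\[
\Om_x^z=\{\om\in\Om: z\in[x,\om)\}.
\]
For fixed $x$ and $k$, the shadows $\Om_x^z$ with $z\in S_k(x)$ partition $\Om$, and these partitions become finer as $k$ increases. The shadows from $x$ form a basis of compact open sets for a compact metrizable topology on $\Om$. The Borel probability measure $\nu_x$ is defined by
\[
\nu_x(\Om_x^z)=|S_k|^{-1},\qquad z\in S_k(x).
\]
Neither the topology nor the measure class depends on $x$, as will be checked in Lemma \ref{RN}. A type rotating automorphism $g$ satisfies $gs_k^x(\om)=s_k^{gx}(g\om)$, and hence
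\begin{equation}\label{equiv}
g\Om_x^z=\Om_{gx}^{gz},\qquad \nu_{gx}(gE)=\nu_x(E).
\end{equation}

\subsection{Geodesics and Links}\label{links}

The building is a complete CAT(0) space in which apartments are isometrically embedded Euclidean spaces \cite[Theorem 11.16]{AB}. In a CAT(0) space every local geodesic is a geodesic, and two geodesic rays which have the same origin and stay a bounded distance apart coincide \cite[II.1.4, II.8.2]{BH}.

The chambers containing a vertex $z$ form a spherical building of type $A_n$, the \emph{link} of $z$. Two of them are \emph{opposite} if their gallery distance in the link is the largest possible. Equivalently, in an apartment of $\fX$ containing both, they are interchanged by the reflection in the point $z$. We need two basic properties of the gallery distance in the link \cite[Chapter 5]{AB}.
\begin{enumerate}
\item[(a)] Of the $q+1$ chambers on a panel, exactly one is nearest to a given chamber $C$, and the other $q$ are one step further from $C$.
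\item[(b)] If $D$ is not opposite $C$, then $D$ is the chamber nearest to $C$ on one of its panels.
\end{enumerate}

Say that $z$ is \emph{regular from} $x$ if $z\in S_k(x)$ with $k$ regular. The segment from $z$ to $x$ is then parallel to no wall of an apartment containing it. It therefore begins by entering the interior of a unique chamber containing $z$, which we denote by $C(z,x)$.

\section{Shadows and opposite chambers}

Whether a boundary point lies in the shadow of $z$ can be decided in the link of $z$.

\begin{lemma}\label{shadow}
If $z$ is regular from $x$, then
\[
\Om_x^z=\{\om\in\Om: C(z,\om)\text{ is opposite }C(z,x)\}.
\]
\end{lemma}

\begin{proof}
Let $z\in[x,\om)$. In an apartment containing this sector, the segment from $x$ to $z$ continues into the interior of $C(z,\om)$. So $C(z,x)$ is the reflection of $C(z,\om)$ in $z$.

Conversely, suppose that the two chambers are opposite. Working in an apartment containing both, continue the segment from $x$ to $z$ straight through $z$ into $C(z,\om)$. The continuation extends to a ray $\rho$ in the cone $[z,\om)$. The segment followed by $\rho$ is a local geodesic, and so is a geodesic ray from $x$. Since $[x,\om)$ and $[z,\om)$ share a subsector, $[x,\om)$ also contains a ray from $x$ which stays a bounded distance from $\rho$. These two rays from $x$ coincide, whence $z\in[x,\om)$.
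\end{proof}

Put $\delta=|S_\bone|^{-1}$.

\begin{lemma}\label{overlap}
If $z$ is regular from both $x$ and $y$, then
\[
\nu_z(\Om_x^z\cap\Om_y^z)\ge\delta .
\]
\end{lemma}

\begin{proof}
Among the chambers opposite $C=C(z,x)$ in the link of $z$, choose $D$ as far as possible from $C'=C(z,y)$. We claim that $D$ is opposite $C'$. If not, by (a) and (b) it has a panel whose other $q$ chambers are all further from $C'$. By (a), only one chamber on this panel fails to be opposite $C$. Since $q\ge2$, this contradicts the choice of $D$.

Take a sector $[z,\om_0)$ with base chamber $D$, and let $w=s^z_\bone(\om_0)$. Then $D=C(z,w)$, so $C(z,\om)=D$ for every $\om\in\Om_z^w$. By Lemma \ref{shadow}, $\Om_x^z\cap\Om_y^z$ contains $\Om_z^w$, which has $\nu_z$-measure $\delta$.
\end{proof}

Lemma \ref{shadow} also gives a quick proof of the formula for a change of base vertex. Given $x,y\in\fX^0$ and $\om\in\Om$, choose a vertex $u=s_a^x(\om)=s_b^y(\om)$ common to the two sectors and set
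\[
m(x,y;\om)=b-a .
\]
By \eqref{shift},
\begin{equation}\label{cocycle}
s_k^x(\om)=s^y_{k+m(x,y;\om)}(\om)
\end{equation}
for all $k\ge a$. In particular $m(x,y;\om)$ is independent of the choice of $u$.

\begin{lemma}\label{RN}
The topologies on $\Om$ defined from $x$ and from $y$ agree. The function $m=m(x,y;\cdot)$ is locally constant, and there is an $R$ such that \eqref{cocycle} holds for all $\om\in\Om$ and all $k\ge R\bone$. Moreover $\nu_x$ and $\nu_y$ are equivalent, with
\begin{equation}\label{RND}
\frac{d\nu_y}{d\nu_x}(\om)=q^{-\ell(m(x,y;\om))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\om,u,a,b$ be as above, and let $z=s_j^u(\om)$ with $j$ regular. In an apartment containing $[x,\om)$, both $C(z,x)$ and $C(z,u)$ are the reflection of $C(z,\om)$ in $z$. So $C(z,x)=C(z,u)$, and likewise $C(z,y)=C(z,u)$. Lemma \ref{shadow} gives
\begin{equation}\label{same}
\Om_x^z=\Om_y^z .
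\end{equation}
As $j$ varies these sets form a neighbourhood base at $\om$ for both topologies, which therefore agree.

Thus $\Om_x^u\cap\Om_y^u$ is an open neighbourhood of $\om$, and $m=b-a$ on it. Cover $\Om$ by finitely many such sets, and let $R$ be an integer exceeding all entries of the corresponding vectors $a$. If $k\ge R\bone$, then \eqref{cocycle} holds for every $\om$, and \eqref{same} holds for every $z\in S_k(x)$. On such a shadow $m$ is constant, $z\in S_{k+m}(y)$, and $k$ and $k+m$ are regular. By \eqref{count},
\[
\nu_y(\Om_x^z)=|S_{k+m}|^{-1}=q^{-\ell(m)}\,\nu_x(\Om_x^z).
\]
Every compact open set is a finite disjoint union of these shadows, and \eqref{RND} follows.
\end{proof}

\section{Classification of the boundary action}\label{classification}

Fix a vertex $O$ and write $\nu=\nu_O$. Let $\G$ be a countable group of type rotating automorphisms of $\fX$. By \eqref{equiv}, $\nu\circ g=\nu_{g^{-1}O}$ for $g\in\G$, so $\nu$ is quasi-invariant.

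\begin{definition}
A number $t\ge0$ belongs to Krieger's \emph{ratio set} $r(\G)$ if, whenever $\nu(E)>0$ and $\epsilon>0$, there are $g\in\G$ and a Borel set $E'$ with $\nu(E')>0$ such that $E'\cup gE'\subset E$ and $|d(\nu\circ g)/d\nu-t|<\epsilon$ on $E'$. For $0<\lambda<1$, an ergodic action has \emph{type} $\III_\lambda$ if $r(\G)=\{0\}\cup\{\lambda^j:j\in\ZZ\}$. See \cite{HO}.
\end{definition}

\begin{proposition}\label{key}
Suppose that $\G$ is transitive on $\fX^0$. Let $E,F\subset\Om$ be Borel sets of positive measure, and let $h\in\ZZ^n$. Then there are $g\in\G$ and a Borel set $E'\subset E$ of positive measure such that
\[
gE'\subset F\qquad\text{and}\qquad \frac{d(\nu\circ g)}{d\nu}=q^{\ell(h)}\quad\text{on }E'.
\]
\end{proposition}

\begin{proof}
By regularity of $\nu$ there is a compact open set $B$ with $\nu(B\setminus E)<\frac\delta2\nu(B)$. Whenever all entries of $k$ are large enough, $B$ is a disjoint union of shadows $\Om_O^x$ with $x\in S_k(O)$, and one of these must satisfy $\nu(\Om_O^x\setminus E)<\frac\delta2\nu(\Om_O^x)$. On $\Om_O^x$ we have $m(O,x;\cdot)=-k$, so by \eqref{RND} the probability measure $\nu_x$ is a constant multiple of $\nu$ there. Hence
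\begin{equation}\label{denseE}
\nu_x(\Om_O^x\setminus E)<\delta/2 .
\end{equation}
In the same way, whenever all entries of $l$ are large enough there is $y\in S_l(O)$ with
\begin{equation}\label{denseF}
\nu_y(\Om_O^y\setminus F)<\delta/2 .
\end{equation}
Fix such $k$ and $l$, both regular, with $k-l=h$, and fix the corresponding $x$ and $y$.

Choose $g\in\G$ with $gx=y$, and put $O'=g^{-1}O$. Then $x\in S_l(O')$, and \eqref{denseF} becomes $\nu_x(\Om_{O'}^x\setminus g^{-1}F)<\delta/2$. Since $\nu_x(\Om_O^x\cap\Om_{O'}^x)\ge\delta$ by Lemma \ref{overlap}, this inequality and \eqref{denseE} show that
\[
E'=\Om_O^x\cap\Om_{O'}^x\cap E\cap g^{-1}F
\]
has positive measure. For $\om\in E'$ we have $s_k^O(\om)=x=s_l^{O'}(\om)$, so $m(O,O';\om)=-h$. As $\nu\circ g=\nu_{O'}$, the result follows from \eqref{RND}.
\end{proof}

For amenability we use the standard Reiter criterion \cite[Chapters 3 and 4]{AR}. Suppose that a countable group $\G$ acts on a compact metrizable space $\Om$, and that there are continuous maps $\mu_r$ from $\Om$ to the probability measures in $\ell^1(\G)$ such that
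\begin{equation}\label{reiter}
\lim_{r\to\infty}\ \sup_{\om\in\Om}\|g\mu_r(\om)-\mu_r(g\om)\|_1=0\qquad\text{for each }g\in\G .
\end{equation}
Then the action is amenable, in the sense of Zimmer, for every quasi-invariant measure.

\begin{proposition}\label{amen}
If $\G$ is simply transitive on $\fX^0$, then its action on $\Om$ is amenable.
\end{proposition}

\begin{proof}
Let $Q_r=\{r,\dots,2r-1\}^n$, and let $\mu_r^x(\om)$ be the uniform probability measure on $\{s_k^x(\om):k\in Q_r\}$. It is locally constant in $\om$. For vertices $x,y$, with $m$ and $R$ as in Lemma \ref{RN}, equation \eqref{cocycle} shows that for $r\ge R$
\[
\|\mu_r^x(\om)-\mu_r^y(\om)\|_1
=\frac{|(Q_r+m(\om))\,\triangle\, Q_r|}{r^n}
\le\frac2r\sum_{i=1}^n|m_i(\om)| .
\]
This tends to $0$ uniformly, because $m$ is locally constant on a compact space. Now identify $\G$ with $\fX^0$ by $g\mapsto gO$. Since $g\mu_r^O(\om)=\mu_r^{gO}(g\om)$, the maps $\mu_r=\mu_r^O$ satisfy \eqref{reiter}.
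\end{proof}

\subsection{Proof of Theorem \ref{main}}

The group $\G$ is countable because $\fX^0$ is, and the action is amenable by Proposition \ref{amen}. If an invariant Borel set $E$ were neither null nor conull, Proposition \ref{key} with $F=\Om\setminus E$ would give a contradiction. So the action is ergodic.

Write $\ell(\ZZ^n)=d\ZZ$ with $d>0$. Proposition \ref{key} with $F=E$ shows that $q^{dj}\in r(\G)$ for all $j\in\ZZ$. By \eqref{RND}, the Radon--Nikodym derivatives take no other values. It is immediate from the definition that $r(\G)$ is closed and lies in the closure of the set of these values. Therefore
\[
r(\G)=\{0\}\cup\{q^{dj}:j\in\ZZ\}.
\]
Finally, $d$ divides both $\ell(1,0,\dots,0)=n$ and $\ell(2,-1,0,\dots,0)=2$. So $d=1$ for odd $n$. For even $n$, the integers $i$ and $n+1-i$ have opposite parity, so $\ell$ takes only even values and $d=2$.\qed

\subsection{Proof of Theorem \ref{main*}}

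The proof just given used simple transitivity only for amenability and countability. It used $n\ge2$ only in computing $d$, and for $n=1$ we have $\ell(k)=k$ and $d=1$. This proves the first assertion.

The group $G=\PGL(n+1,\QQ_p)$ acts by type rotating automorphisms on its Bruhat--Tits building, which has type $\tilde A_n$ and order $p$. The action on vertices is transitive with open stabilizers, so the dense subgroup $\PGL(n+1,\QQ)$ is also transitive. The boundary is the flag variety of $G$, and $\nu$ lies in its unique $G$-invariant measure class by \eqref{equiv} and Lemma \ref{RN}. Hence the first assertion applies.\qed

\end{document}
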